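# One clause per assignment: a short proof of the dependency treewidth theorem for QBF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiben, Ganian and Ordyniak proved that a quantified Boolean formula with $n$ variables and a dependency elimination ordering of width $k$ can be decided in time $O(3^{2k}kn)$, with a Q-resolution refutation of size $O(3^kn)$ if it is false. We give a shorter proof. Instead of forming all resolvents on a variable, we derive one clause for each false row of a local truth table. One short lemma then handles both quantifiers, and neither tautologies nor duplicates need to be removed. The proof also lowers the running time and gives refutations with at most $3\cdot2^kn$ clauses, which is optimal up to a constant factor when $n\ge 2k$.

## 1. Previous work and what is new

The main theorem of Eiben, Ganian and Ordyniak [6, §3.1] gives the time bound $O(3^{2k}kn)$ and the refutation size $O(3^kn)$. These are the best bounds I know to have been stated for this problem. The case of the trivial dependency poset, called respectful treewidth, goes back to Chen and Dalmau [3] and Atserias and Oliva [1]. For the propositional case, see Rish and Dechter [12].

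The simplest earlier proof I know is the Davis–Putnam [4] argument of [6]. It eliminates an existential variable by forming all resolvents, and a universal variable by deleting all its occurrences. Ganian and Gründel [7] use the same two exhaustive operations in their 2026 generalisation to bilateral treewidth.

This paper replaces those operations by a single rule: *derive one clause for each falsifying assignment*. The result is a simpler proof of the full theorem, with better bounds. Section 3 contains the whole proof and uses only the definitions. Section 4 identifies the steps it removes. Section 5, which the proof does not need, shows that the statement is sharp in two respects.

The ingredients have classical sources. Tabulating over the neighbours of a variable is the adaptive consistency method of Dechter and Pearl [5]. Pan and Vardi [11] use bucket elimination for QBF. Letting an assignment select the clauses to resolve is the step in the textbook semantic-tree proof that resolution is complete. Goldberg and Manolios [8] use a related selection for existential quantifier elimination. The contribution here is to combine these ideas so that one choice of clause gives correctness, legality of the inferences and the size bound together.

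## 2. Definitions and statement

A QBF $I=\tau.\phi$ consists of a quantifier prefix $\tau$ and a set $\phi$ of $m$ clauses. A clause is a set of literals. We discard variables that do not occur in $\phi$ and assume that $n\ge1$ variables remain.

The following notions are those of [6].

- A **dependency poset** $\mathcal P$ is a partial order on the variables, contained in the order of $\tau$, such that rearranging $\tau$ along any linear extension of $\mathcal P$ preserves the truth value.
- A **$\mathcal P$-elimination ordering** is the reverse $\pi=(x_n,\dots,x_1)$ of a linear extension of $\mathcal P$. Let $Q_i$ be the quantifier of $x_i$. By definition, $I$ has the same truth value as
$$I_\pi=Q_1x_1\cdots Q_nx_n.\,\phi .$$
- The **fill-in graph** $H$ is the smallest graph on the variables in which the variables of each clause of $\phi$ form a clique, and each set
$$N_i=\{x_j : j<i,\ x_j\text{ is adjacent to }x_i\}$$
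is a clique. The **width** of $\pi$ is $\max_i|N_i|$.

A **Q-resolution refutation** [9] is a sequence of non-tautological clauses ending in the empty clause. Each clause belongs to $\phi$ or follows from earlier ones by one of two rules:

- *Resolution:* from $C\vee x$ and $D\vee\bar x$, with $x$ existential, infer $C\vee D$.
- *Reduction:* delete a universal literal from a clause that contains no existential variable quantified after it.

Its size is its number of clauses. Running times refer to the usual random-access model.

**Theorem 1.** *Given a QBF $I$, a dependency poset $\mathcal P$, and a $\mathcal P$-elimination ordering $\pi$ of width at most $k$, where $k\ge1$, one can decide $I$ in time $O(8^kkn)$. If $I$ is false, the algorithm also outputs a Q-resolution refutation of $I_\pi$ of size at most $3\cdot2^kn$. If $\phi$ has no tautological clauses, the time is $O(6^kkn)$.*

As in the proof in [6], the refutation uses the rearranged prefix. For the trivial poset it is also valid under $\tau$, but for general posets this cannot be required (Section 5.2).

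## 3. The proof

**Lemma 2.** *Let $B$ be a set of clauses that all have $x$ as their innermost variable. Let $Q$ be the quantifier of $x$, and let $N$ be the set of other variables of $B$. If an assignment $\alpha$ to $N$ falsifies $Qx\,B$, then one inference from $B$ yields a clause $C_\alpha$ over $N$ that is false under $\alpha$ and is implied by $Qx\,B$.*

*Proof.* If $Q=\forall$, then $\alpha$ together with some value of $x$ falsifies a clause $C\vee\ell$ of $B$, where $\ell\in\{x,\bar x\}$. Reduce it to $C_\alpha=C$, which is implied by $\forall x\,(C\vee\ell)$.

If $Q=\exists$, then $\alpha$ with $x=0$ falsifies a clause $C\vee x$ of $B$, and $\alpha$ with $x=1$ falsifies a clause $D\vee\bar x$ of $B$. Resolve them to $C_\alpha=C\vee D$, which is implied by $\exists x\,\big((C\vee x)\wedge(D\vee\bar x)\big)$.

In both cases $\alpha$ falsifies $C_\alpha$. Every clause involved is false under some assignment, so none is a tautology. ∎

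Choose one $C_\alpha$ for each $\alpha$ that falsifies $Qx\,B$. The lemma says that

$$Qx\,B\ \equiv\ \bigwedge_\alpha C_\alpha. \tag{1}$$

**Proof of Theorem 1.** The algorithm is as follows.

> Start with $F=\phi$. For $i=n,\dots,1$, let $B$ consist of the clauses of $F$ that mention $x_i$, and replace $B$ by the clauses $C_\alpha$. Answer "false" exactly when the final $F$ contains the empty clause.

*Correctness.* The clauses outside $B$ do not mention $x_i$. So by (1), round $i$ replaces $F$ by a formula over $x_1,\dots,x_{i-1}$ equivalent to $Q_ix_i\,F$. The final $F$ has no variables and is equivalent to $I_\pi$.

*Size.* The variables of each clause of $F$ always form a clique of $H$. This holds initially. If it holds before round $i$, then the set $N$ of Lemma 2 lies in the clique $N_i$, so it holds afterwards.

Hence $|N|\le k$, and each round makes at most $2^k$ inferences. Each inference involves at most three clauses. If $I$ is false, listing the inferences up to the first empty clause gives a refutation of size at most $3\cdot2^kn$. (An empty input clause is a refutation by itself.)

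*Time.* Store each nonempty clause in a list attached to its innermost variable, allowing repetitions. In round $i$, the list of $x_i$ is $B$. Find the clauses $C_\alpha$ by evaluating every clause of this list under every assignment to $N\cup\{x_i\}$.

At most $m+2^kn$ clauses are ever stored. Each is evaluated in only one round, at most $2^{k+1}$ times, at cost $O(k)$ each time. The total time is therefore
$$O\big(2^kk\,(m+2^kn)\big).$$
Every input clause is a set of literals over some $N_i\cup\{x_i\}$. Thus $m\le4^{k+1}n$, and $m\le3^{k+1}n$ if there are no tautologies. Both time bounds follow. ∎

Each clause of the refutation has at most $k+1$ literals, and $3(k+1)2^k\le4\cdot3^k$. So the bound $O(3^kn)$ of [6] holds even if size counts literal occurrences.

## 4. What has been simplified

The proof keeps the inside-out order and the clique invariant of the Davis–Putnam argument. It removes the following steps.

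1. **The strategy arguments.** Both [6] and [7] justify elimination by two equivalence lemmas, one per quantifier, each proved in both directions using winning strategies. In (1), one direction is the soundness of a single inference. The other holds by construction, because each falsifying assignment receives its own clause.

2. **Removing tautologies.** Exhaustive resolution creates tautologies, and deleting a universal variable from them is unsound. For example, $\forall u\,\exists x.\,(u\vee x)\wedge(\bar u\vee\bar x)$ is true, but deleting $u$ from the resolvent $u\vee\bar u$ gives the empty clause. A complete Davis–Putnam proof must filter out tautologies and maintain their absence, as [7] does explicitly. Our algorithm never creates a tautology or selects one from the input, so it needs no such filter or invariant.

3. **Removing duplicates.** Exhaustive resolution can produce the same clause from many pairs. Its bound of $3^k$ counts distinct clauses, so duplicates must be merged to stop the lists from growing quadratically from round to round. We count the inferences themselves, and repetitions are harmless.

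One can shorten the arguments in item 1 by using the distributive law. That version of the Davis–Putnam proof still needs items 2 and 3, and its count still gives $3^k$ rather than $2^k$.

## 5. Sharpness of the statement

### 5.1 The size bound

**Proposition 3.** *For all $n>k\ge1$ there is a false QBF with $n$ variables, all existential, and an elimination ordering of width at most $k$, such that every refutation has at least $(n-k+2)2^{k-1}$ clauses.*

*Proof.* Put $s=n-k+1$, and write $p_j$ for the parity $x_j\oplus\dots\oplus x_{j+k-1}$, where $1\le j\le s$. Consider the $s+1$ constraints
$$p_1=0,\qquad p_j=0\Rightarrow p_{j+1}=0\quad(1\le j<s),\qquad p_s=1 .$$
Together they are unsatisfiable. Each involves $k$ or $k+1$ consecutive variables and is violated by exactly $2^{k-1}$ assignments to them. Encode it by one clause for each violating assignment. This gives $(s+1)2^{k-1}$ clauses.

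The graph joining variables whose indices differ by at most $k$ has both clique properties in the definition of $H$. So the ordering $(x_n,\dots,x_1)$ has width at most $k$.

Take any clause and the assignment to its variables that falsifies it. Extend this assignment to the left by $x_l=x_{l+k}$ and to the right by $x_l=x_{l-k}$. Since $p_l\oplus p_{l+1}=x_l\oplus x_{l+k}$, the sequence $p_1\dots p_s$ becomes $1\dots1$, $0\dots01\dots1$ or $0\dots0$, according to the type of the constraint. Only the chosen constraint is violated, and only the chosen clause is false.

Deleting any one clause therefore makes the formula satisfiable. Every refutation must contain all the clauses. ∎

For $n\ge2k$ this lower bound exceeds $2^kn/4$, so the size bound of Theorem 1 is optimal up to a constant factor.

### 5.2 The prefix

Our algorithm reduces a variable $u$ only when it is the last variable of its clause in a linear extension of $\mathcal P$. No variable of that clause lies above $u$ in $\mathcal P$. The output is therefore also a refutation of $I$ in the dependency-aware calculus, where only existential variables above $u$ in $\mathcal P$ block its reduction. This is how [7] describes the refutations of [6].

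The trivial poset orders any two variables from different quantifier blocks as $\tau$ does. For it, the output is an ordinary Q-resolution refutation under $\tau$.

For general posets, no small ordinary refutation under $\tau$ need exist. We show this with a chain version of the equality formulas of Beyersdorff, Blinkhorn and Hinde [2], adapting their lower bound. Mengel and Slivovsky [10] use a similar version.

**Proposition 4.** *For each $r\ge1$ there is a false QBF with $3r+1$ variables and a dependency elimination ordering of width $3$ whose Q-resolution refutations under the original prefix all have size at least $2^r$.*

*Proof.* Take the prefix $\exists x_1\dots x_r\,\forall u_1\dots u_r\,\exists t_0\dots t_r$ and the matrix
$$t_0\wedge\bar t_r\wedge\bigwedge_{j=1}^r\Big[(x_j\vee u_j\vee\bar t_{j-1}\vee t_j)\wedge(\bar x_j\vee\bar u_j\vee\bar t_{j-1}\vee t_j)\Big].$$
The $j$th pair of clauses says that if $x_j=u_j$, then $t_{j-1}$ implies $t_j$. So for $a,b\in\{0,1\}^r$, the matrix has a model with $x=a$ and $u=b$ exactly when $a\ne b$.

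Let the only strict relations of $\mathcal P$ be $x_j<u_j$ for $1\le j\le r$. The formula is false under every linear extension, because each $u_j$ can copy $x_j$. Hence $\mathcal P$ is a dependency poset. The reverse of $t_0,x_1,u_1,t_1,\dots,x_r,u_r,t_r$ is a $\mathcal P$-elimination ordering of width $3$.

Fix a refutation under the original prefix, and fix $a\in\{0,1\}^r$. Let $C$ be its first clause that contains no $t$-variable and no $x$-literal true under $a$. Such a clause exists, since the empty clause qualifies.

We show by induction that every clause up to and including $C$ holds in all models of the matrix with $x=a$. This is immediate for input clauses and resolvents. The premise of a reduction contains no $t$-variable and precedes $C$. It therefore contains an $x$-literal true under $a$, which the conclusion retains.

Thus $C$ is true at $(x,u)=(a,b)$ for every $b\ne a$. Since $C$ is not a tautology and its $x$-literals are false under $a$, it is false at some $(a,b)$, necessarily with $b=a$. Its $u$-literals consequently form a clause whose only falsifying assignment in $\{0,1\}^r$ is $a$. Different choices of $a$ give different clauses $C$, so the refutation has at least $2^r$ clauses. ∎

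## References

1. A. Atserias and S. Oliva. Bounded-width QBF is PSPACE-complete. *J. Comput. Syst. Sci.* 80(7):1415–1429, 2014.
2. O. Beyersdorff, J. Blinkhorn and L. Hinde. Size, cost, and capacity: a semantic technique for hard random QBFs. *Log. Methods Comput. Sci.* 15(1):13, 2019.
3. H. Chen and V. Dalmau. From pebble games to tractability: an ambidextrous consistency algorithm for quantified constraint satisfaction. *CSL*, 2005.
4. M. Davis and H. Putnam. A computing procedure for quantification theory. *J. ACM* 7(3):201–215, 1960.
5. R. Dechter and J. Pearl. Network-based heuristics for constraint-satisfaction problems. *Artif. Intell.* 34(1):1–38, 1987.
6. E. Eiben, R. Ganian and S. Ordyniak. Small resolution proofs for QBF using dependency treewidth. *STACS*, 2018. arXiv:1711.02120.
7. R. Ganian and M. Gründel. Bilateral treewidth for QBF: where strategies and resolution meet. arXiv:2605.06262, 2026.
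8. E. Goldberg and P. Manolios. Removal of quantifiers by elimination of boundary points. arXiv:1204.1746, 2012.
9. H. Kleine Büning, M. Karpinski and A. Flögel. Resolution for quantified Boolean formulas. *Inf. Comput.* 117(1):12–18, 1995.
10. S. Mengel and F. Slivovsky. Proof complexity of symbolic QBF reasoning. arXiv:2104.02563, 2021.
11. G. Pan and M. Y. Vardi. Symbolic decision procedures for QBF. *CP*, 2004.
12. I. Rish and R. Dechter. Resolution versus search: two strategies for SAT. *J. Autom. Reasoning* 24:225–275, 2000.
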